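\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
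\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{First-Order Mean-Field Games with Mixed Boundary Conditions:\\ Existence without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alharbi, Ashrafyan, and Gomes introduced a stationary first-order mean-field game with a prescribed inflow on one part of the boundary and a relaxed exit condition on the rest. They solved it for separable convex Hamiltonians with an increasing coupling. We prove that weak solutions exist under continuity and coercivity assumptions alone: the Hamiltonian need not be separable, convex in the momentum, or monotone in the density. For the usual congestion Hamiltonians, this gives the exact range of congestion exponents for which every inflow admits a solution. We also show that, in dimension at least two, uniqueness forces a pointwise monotonicity inequality along the solution.

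The results follow from an existence theorem for a differential inclusion. That theorem also solves the scalar equation $-\Div A(x,Du)=f$ for every coercive Carath\'eodory field $A$ with standard growth, monotone or not. We use a topological argument to find many maximal monotone graphs in the relaxation of the inclusion, and then run a convex integration scheme on the graphs.
\end{abstract}

\section{Introduction}

This paper concerns the existence of solutions to stationary first-order mean-field games (MFGs) in which agents enter a bounded domain through one part of its boundary and leave through another. A first-order system with local coupling has no smoothing mechanism, and the usual existence proofs compensate for this with monotonicity. Our aim is to remove that hypothesis. We keep the boundary conditions of \cite{AAG} and allow a general dependence on the density.

\begin{problem}[\bfseries The mean-field game]\label{P1}
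Let $\Omega\subset\R^d$ be a bounded, connected Lipschitz domain with outer normal $\nu$. Let $\Gamma_N$ and $\Gamma_D$ be disjoint, nonempty, relatively open subsets of $\partial\Omega$ that cover it up to a set of surface measure zero. Given a Hamiltonian $H(x,p,m)$, an inflow $j\ge0$, and an exit cost $\psi$, find $m\geq0$ and $u$ such that
\begin{equation}\label{eq:MFG}
\begin{cases}
H(x,Du,m)=0 & \text{in }\Omega,\\
-\Div\big(mD_pH(x,Du,m)\big)=0 & \text{in }\Omega,
\end{cases}
\end{equation}
and such that the flux $J=mD_pH(x,Du,m)$ satisfies
\begin{equation}\label{eq:BC}
\begin{cases}
J\cdot\nu=j & \text{on }\Gamma_N,\\
J\cdot\nu\le0,\quad u\le\psi,\quad (\psi-u)\,J\cdot\nu=0 & \text{on }\Gamma_D.
\end{cases}
\end{equation}
\end{problem}

As in \cite{AAG}, the first equation is required almost everywhere and is replaced by $H\le0$ where $m=0$; see Definition~\ref{def:weak}.

\subsection{The model}

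We recall the formal meaning of the system. An agent with velocity $v$ pays a running cost $L(x,v,m)$ until it leaves through $\Gamma_D$, where it pays $\psi$. With $H=\sup_v(-p\cdot v-L)$, the value function solves the first equation in \eqref{eq:MFG}, and the optimal velocity is $-D_pH$. The current of agents is therefore $-J$, and the second equation expresses conservation of mass. By \eqref{eq:BC}, agents arrive at rate $j$ and leave only where $u=\psi$.

The Hamiltonians of \cite{AAG} have the form $H_0(x,p)-g(m)$ with $g$ strictly increasing. This excludes two natural effects. If agents like company but dislike crowds, then $g$ decreases before it increases. If motion is harder in a crowd, then $H$ is not separable, as in
\begin{equation}\label{eq:cong}
H(x,p,m)=\frac{H_0(x,p)}{(1+m)^{\tau}}-g(x,m).
\end{equation}
For $H_0=|p|^\alpha/\alpha$, the Lasry--Lions monotonicity condition fails when $\tau>4(\alpha-1)/\alpha$, even if $g$ is increasing.

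\subsection{Background and prior work}

MFGs were introduced in \cite{LL,HMC}, and weak solutions of first-order local problems were constructed by convex duality in \cite{CG}. Alharbi, Ashrafyan, and Gomes \cite{AAG} solved Problem~\ref{P1} by minimizing a convex functional. They assume that $H=H_0(x,p)-g(m)$, with $H_0$ strictly convex, $g$ strictly increasing, and both of power growth. They also proved that $m$ is unique and that $Du$ is unique on $\{m>0\}$. Alharbi and Gomes \cite{AG} treated the separable problem with monotone operators, assuming only convexity of $H_0$. They refer to a companion paper on nonseparable games, which we have not consulted. For discounted games on the torus, Ferreira, Gomes, and \"U\c{c}er \cite{FGU} cover nonseparable Hamiltonians, including congestion, under the Lasry--Lions condition.

Less is known without monotonicity. One-dimensional games are solved explicitly in \cite{GNP}. In any dimension, \cite{ADGU} proves interior H\"older continuity of the value function of a given weak solution, by viewing the system as a quasilinear equation in divergence form. We adopt the same point of view. The existence theory for such equations also rests on some form of monotonicity \cite{LeL,Hun,FMT}. Our description of $x$-dependent monotone graphs by contractions is that of Francfort, Murat, and Tartar \cite{FMT}, and it goes back to Minty \cite{Minty}.

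We also use ideas from convex integration \cite{DM,MS}, in particular the principle that adding oscillations increases a strictly convex energy (see \cite{DS}). Zhang \cite{Zhang} and Kim and Yan \cite{KY} solve forward--backward diffusion equations by first solving a monotone modification and then adding oscillations. Liao and Yan \cite{LY} construct irregular solutions of divergence-form equations under a structural condition on the flux. These constructions use specific geometric information on the nonlinearity to produce a suitable open set of relaxed states. We have no such information, and our coefficients are only measurable in $x$. For this reason, we solve a new monotone problem at every step. We know of no earlier existence theorem for general coercive nonmonotone fluxes in dimension $d\ge2$.

\subsection{Main results}

Our hypotheses are listed in Section~\ref{sec:assumptions}. Apart from conditions on $j$ and $\psi$, they ask only for continuity and coercivity.

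\begin{theorem}\label{thm:main}
Under Assumptions~\ref{A1}--\ref{A4}, in every dimension $d\geq1$, Problem~\ref{P1} has a weak solution $(m,u)\in L^r(\Omega)\times W^{1,\gamma}(\Omega)$.
\end{theorem}

To make this concrete, consider \eqref{eq:cong}. Let $H_0$, $D_pH_0$, and $g$ be measurable in $x$ and continuous in $p\in\R^d$ and $m\in[0,\infty)$. Suppose that, for some $\alpha>1$, $\beta>0$, and $C>1$,
\begin{equation}\label{eq:growth}
\begin{gathered}
H_0\ge C^{-1}|p|^\alpha-C,\qquad |D_pH_0|\le C(1+|p|^{\alpha-1}),\qquad D_pH_0\cdot p-H_0\ge-C,\\
C^{-1}m^\beta-C\le g\le Cm^\beta+C .
\end{gathered}
\end{equation}

\begin{corollary}\label{cor:cong}
Let $H$ be given by \eqref{eq:cong} and \eqref{eq:growth}, with $\tau\ge0$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\tau<\alpha+(\alpha-1)\beta$, set $r=\beta+1$ and $\gamma=\alpha(\beta+1)/(\beta+\tau)$. Then Problem~\ref{P1} has a weak solution for all data satisfying Assumption~\ref{A1}.
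\item If $\tau\ge\alpha+(\alpha-1)\beta$, then for any exponents and data satisfying Assumption~\ref{A1}, there is no weak solution with inflow $\lambda j$ once $\lambda$ is large enough.
\end{enumerate}
\end{corollary}

The case $\tau=0$ already extends the existence result of \cite{AAG} for the MFG, in the same spaces, to nonconvex $H_0$ and nonmonotone $g$.

In this generality there is no convex functional to minimize. We work instead with the set of possible values of the pair $(Du,J)$.

\begin{problem}[\bfseries The differential inclusion]\label{P2}
Given closed sets $K(x)\subset\R^d\times\R^d$, a convex set $\cU\subset W^{1,\gamma}(\Omega)$, and a linear functional $\ell$, find $u\in\cU$ and $J\in L^{\gamma'}(\Omega;\R^d)$ such that $(Du(x),J(x))\in K(x)$ almost everywhere and
\begin{equation}\label{eq:VI}
\int_\Omega J\cdot D(v-u)\dd x\ge\ell(v-u)\qquad\text{for all }v\in\cU.
\end{equation}
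\end{problem}

\begin{theorem}\label{thm:incl}
If $d\ge2$ and Assumption~\ref{A5} holds, then Problem~\ref{P2} has a solution.
\end{theorem}

Assumption~\ref{A5} consists of coercivity and a topological condition that holds for the graph of any continuous coercive map. Hence monotonicity can also be dropped from the classical existence theorem for the following scalar equation.

\begin{corollary}\label{cor:LL}
Let $d\ge2$ and $1<\gamma<\infty$. Let $A:\Omega\times\R^d\to\R^d$ be a Carath\'eodory map such that
\[
A(x,p)\cdot p\ge c|p|^\gamma-h(x),\qquad |A(x,p)|^{\gamma'}\le C|p|^\gamma+h(x),
\]
where $c,C>0$ and $h\in L^1(\Omega)$. For every $f\in W^{-1,\gamma'}(\Omega)$, the equation $-\Div A(x,Du)=f$ has a weak solution $u\in W^{1,\gamma}_0(\Omega)$.
\end{corollary}

Monotonicity remains relevant for uniqueness. In the next statement, $F=mD_pH$, and $\cA(x)$ is the set of pairs $(p,m)$ that satisfy the Hamilton--Jacobi equation at $x$; see \eqref{eq:adm}.

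\begin{theorem}\label{thm:uniq}
Under Assumptions~\ref{A1}--\ref{A4}, let $(m,u)$ be a weak solution with flux $J$. Consider the inequality
\begin{equation}\label{eq:mono}
\big(F(x,q,\mu)-J(x)\big)\cdot\big(q-Du(x)\big)\ge0\qquad\text{for all }(q,\mu)\in\cA(x).
\end{equation}
\begin{enumerate}[label=\normalfont(\roman*)]
\item Let $d\ge2$. If all weak solutions have the same gradient and the same flux on a measurable set $N$, then \eqref{eq:mono} holds for almost every $x\in N$.
\item Suppose that \eqref{eq:mono} holds for almost every $x\in\Omega$, with equality only if $\mu=m(x)$ and $m(x)(q-Du(x))=0$. Then every weak solution $(\eta,v)$ satisfies, almost everywhere, $\eta=m$ in $\Omega$, $Dv=Du$ on $\{m>0\}$, and $v=u$ on $\{j>0\}\subset\Gamma_N$.
\end{enumerate}
\end{theorem}

We retain a coercivity condition of power type, and we claim no regularity beyond that in the definition of a weak solution.

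Section~\ref{sec:examples} contains examples and derives the two corollaries. Section~\ref{sec:graphs} develops the finite-dimensional part of the argument, and Section~\ref{sec:incl} proves Theorem~\ref{thm:incl}. Theorems~\ref{thm:main} and~\ref{thm:uniq} are proved in Sections~\ref{sec:corr} and~\ref{sec:uniq}. Two standard facts on oscillations are proved in the appendix.

\section{Assumptions, Preliminary Results, and Weak Solutions}\label{sec:assumptions}

\subsection{Notation}

We write $\gamma'=\gamma/(\gamma-1)$, and $C$ denotes a constant that may change between occurrences. For $z=(p,J)\in Z:=\R^d\times\R^d$, let
\[
a(z)=\tfrac12(p+J),\qquad b(z)=\tfrac12(p-J).
\]
Square brackets refer to these coordinates, so that $z=[a,b]$. We set
\[
|z|=|a|+|b|,\qquad s(z)=|a|-|b|,\qquad Q(z)=p\cdot J=s(z)|z|,\qquad E(z)=|p|^\gamma+|J|^{\gamma'}.
\]
The function $s$ is even and $1$-Lipschitz, and it has the sign of $Q$. Let $B$ be the symmetric bilinear form with $B(z,z)=Q(z)$. A vector $\delta$ is \emph{null} if $Q(\delta)=0$, and a segment is null if its direction is. The identity
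\begin{equation}\label{eq:affine}
Q\big((1-t)y+ty'\big)=(1-t)Q(y)+tQ(y')-t(1-t)Q(y-y')
\end{equation}
shows that each function $Q(\cdot-z)$ is affine on null segments. For an orthogonal matrix $O$, we define
\[
\pi_O[a,b]=a-Ob,\qquad L_O=\ker\pi_O.
\]
Then $B$ vanishes on $L_O\times L_O$, and $|\pi_Oz|\ge s(z)$. By Young's inequality, for every $c>0$ there are $c',C>0$ such that, for all $y,z\in Z$ and $h\ge0$,
\begin{equation}\label{eq:young}
Q(y)\ge cE(y)-h\quad\Longrightarrow\quad Q(z)\ge c'E(z)-h-CE(z-y).
\end{equation}

Let $\cZ=L^\gamma(\Omega;\R^d)\times L^{\gamma'}(\Omega;\R^d)$, $\cE(z)=\int_\Omega E(z)\dd x$, and $Y=(0,1)^d$. For an open set $U$, the \emph{test fields} are
\[
\cW(U)=\{(D\varphi,\sigma):\ \varphi\in C_c^\infty(U),\ \sigma\in C_c^\infty(U;\R^d),\ \Div\sigma=0\}.
\]
Every test field satisfies $\int w=0$ and $\int Q(w)=0$.

\begin{definition}
A closed set $\Sigma\subset Z$ is \emph{coercive} if $s(z)\to+\infty$ as $|z|\to\infty$ in $\Sigma$. It is \emph{null-convex} if it contains every null segment with endpoints in $\Sigma$. It is \emph{essential} if every continuous map $G:\Sigma\to\R^d$ that agrees with $a$ outside a compact set has a zero.
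\end{definition}

A closed set on which $Q\ge cE-h$ is coercive. If $\Sigma$ is coercive, then $\Sigma\cap\{Q(\cdot-z)\le0\}$ is compact for every $z$. A closed set that contains an essential set is essential.

\subsection{Assumptions}

Conditions involving $x$ are required for almost every $x\in\Omega$.

\begin{assumption}\label{A1}
We have $1<\gamma<\infty$, $1\le r<\infty$, and $\psi\in W^{1,\gamma}(\Omega)$. The inflow satisfies $j\in L^{\gamma'}(\Gamma_N)$, $j\ge0$, and $j\not\equiv0$.
\end{assumption}

To allow singular congestion, we take $H$ to be defined for $m>0$, and we put
\[
H(x,p,0)=\liminf_{q\to p,\ m\to0^+}H(x,q,m),\qquad
F(x,p,m)=\begin{cases}mD_pH(x,p,m),&m>0,\\0,&m=0.\end{cases}
\]
The \emph{admissible states} at $x$ form the set
\begin{equation}\label{eq:adm}
\cA(x)=\{(p,m)\in\R^d\times[0,\infty):\ H(x,p,m)\le0,\text{ with equality if }m>0\}.
\end{equation}

\begin{assumption}\label{A2}
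The functions $H$ and $D_pH$ are measurable in $x$ and continuous in $(p,m)\in\R^d\times(0,\infty)$. Moreover, $F(x,p_k,m_k)\to0$ whenever $(p_k)$ is bounded, $m_k\to0^+$, and $H(x,p_k,m_k)\le0$.
\end{assumption}

The last condition is automatic if $D_pH$ is continuous up to $m=0$. The next one says that large crowds are costly.

\begin{assumption}\label{A3}
For fixed $x$, the function $\Lambda(x,p,m)=m(D_pH\cdot p-H)$ is bounded below on $\R^d\times(0,\infty)$, and it tends to $+\infty$ as $m\to\infty$, uniformly in $p$.
\end{assumption}

\begin{assumption}\label{A4}
There are $c>0$ and $0\le h\in L^1(\Omega)$ such that
\[
p\cdot F(x,p,m)\ge c\big(|p|^\gamma+|F(x,p,m)|^{\gamma'}+m^r\big)-h(x)\qquad\text{for all }(p,m)\in\cA(x).
\]
\end{assumption}

Problem~\ref{P2} has its own hypothesis.

\begin{assumption}\label{A5}
We have $1<\gamma<\infty$, and the following conditions hold.
\begin{enumerate}[label=\normalfont(\roman*)]
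\item The set $\cU\subset W^{1,\gamma}(\Omega)$ is nonempty, closed, and convex, and $\cU+C_c^\infty(\Omega)\subset\cU$. The functional $\ell$ is linear and bounded. For each $\ep>0$, we have $\ep\|Du\|_{L^\gamma}^\gamma-\ell(u)\to+\infty$ as $\|u\|_{W^{1,\gamma}}\to\infty$ in $\cU$.
\item The multifunction $K$ is measurable and closed-valued. There are $c>0$ and $0\le h\in L^1(\Omega)$ such that $Q\ge cE-h(x)$ on $K(x)$.
\item The set $K(x)$ is essential.
\end{enumerate}
\end{assumption}

\subsection{Classical tools}

A subset of $Z$ is \emph{monotone} if $Q(y-y')\ge0$ for any two of its points. We use the following results.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The maximal monotone subsets of $Z$ are exactly the sets $M=\{[a,f_M(a)]:a\in\R^d\}$ with $f_M:\R^d\to\R^d$ a $1$-Lipschitz map \cite{Minty}. The sum of two maximal monotone operators with domain $\R^d$ is maximal monotone \cite{Rock}.

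\item\label{T2} Let $\cT$ be a maximal monotone operator, possibly multivalued, defined on all of a reflexive Banach space. Let $\cU$ be closed and convex, and let $v_0\in\cU$. Suppose that $\langle\xi,u-v_0\rangle\ge0$ whenever $\xi\in\cT u$ and $u\in\cU$ has large norm. Then there are $u\in\cU$ and $\xi\in\cT u$ with $\langle\xi,v-u\rangle\ge0$ for all $v\in\cU$ \cite{Rock}.

\item\label{T3} We call a multifunction from $\Omega$ to a Polish space measurable if its graph belongs to the product of the Lebesgue and Borel $\sigma$-algebras. If its values are nonempty, it has a measurable selection. A multifunction with nonempty closed values is measurable if and only if it has a sequence of measurable selections that is dense in each value \cite[Chapter III]{CV}.

\item\label{T4} A null-homotopic map from a closed subset of a compact metric space to $\R^d\setminus\{0\}$ extends continuously to the whole space, with values in $\R^d\setminus\{0\}$. This is Borsuk's theorem \cite[Chapter VI]{HW}.

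\item\label{T5} If $V$ is a continuous vector field on a nonempty compact convex set $X\subset\R^n$, then some $\xi\in X$ satisfies $V(\xi)\cdot(\xi'-\xi)\ge0$ for all $\xi'\in X$ \cite[Chapter I]{KS}.

\item\label{T6} If $(Dv_k,\sigma_k)\wto z$ in $\cZ$ and $\Div\sigma_k=0$, then $Dv_k\cdot\sigma_k\to Q(z)$ in distributions. This is the div--curl lemma \cite{Murat}.
\end{enumerate}

\subsection{Definition of weak solutions}

For Problem~\ref{P1}, we take
\begin{equation}\label{eq:Ul}
\cU=\{v\in W^{1,\gamma}(\Omega):v\le\psi\text{ on }\Gamma_D\},\qquad \ell(v)=\int_{\Gamma_N}jv\dd\mathcal H^{d-1}.
\end{equation}

\begin{definition}\label{def:weak}
A pair $(m,u)\in L^r(\Omega)\times\cU$ is a \emph{weak solution} of Problem~\ref{P1} if $(Du(x),m(x))\in\cA(x)$ almost everywhere, and the flux $J=F(\cdot,Du,m)$ belongs to $L^{\gamma'}(\Omega;\R^d)$ and satisfies \eqref{eq:VI}.
\end{definition}

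This gives the transport equation and the boundary conditions in the sense of \cite{AAG}. Indeed, the choice $v=u\pm\varphi$ with $\varphi\in C_c^\infty(\Omega)$ yields $\Div J=0$. Thus $J$ has a normal trace, given by $\langle J\cdot\nu,\varphi\rangle=\int_\Omega J\cdot D\varphi$. The same choice with $\varphi=0$ on $\Gamma_D$ yields $J\cdot\nu=j$ on $\Gamma_N$. Finally, let $\varphi$ be smooth, with $0\le\varphi\le1$ and $\varphi=0$ on $\Gamma_N$. The choices $v=u-\varphi$ and $v=u\pm\varphi(\psi-u)$ yield $J\cdot\nu\le0$ and $(\psi-u)J\cdot\nu=0$ on $\Gamma_D$.

\section{Examples}\label{sec:examples}

\subsection{The exact range of congestion exponents}

\begin{proof}[Proof of Corollary~\ref{cor:cong}]
Assumption~\ref{A2} is clear. By \eqref{eq:growth}, we have $\Lambda\ge C^{-1}m^{\beta+1}-C$, which gives Assumption~\ref{A3}. On $\cA(x)$, we have $H_0\le(1+m)^\tau g$ and $p\cdot F=\Lambda$. Therefore,
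\begin{equation}\label{eq:congest}
|p|\le C(1+m)^{\frac{\beta+\tau}{\alpha}},\qquad |F|\le C(1+m)^{\beta+1-\frac{\beta+\tau}\alpha},\qquad p\cdot F\ge C^{-1}m^{\beta+1}-C.
\end{equation}
In case (i), $\gamma>1$, and the first two exponents in \eqref{eq:congest} equal $(\beta+1)/\gamma$ and $(\beta+1)/\gamma'$. Hence Assumption~\ref{A4} holds and Theorem~\ref{thm:main} applies.

In case (ii), \eqref{eq:congest} gives $|F|\le C$ on $\cA(x)$. Choose a smooth $\varphi$ that vanishes on $\Gamma_D$ and has $\int_{\Gamma_N}j\varphi>0$. A weak solution with inflow $\lambda j$ satisfies
\[
\lambda\int_{\Gamma_N}j\varphi=\int_\Omega J\cdot D\varphi\le C\|D\varphi\|_{L^1},
\]
which bounds $\lambda$.
\end{proof}

Theorem~\ref{thm:main} also covers the singular Hamiltonian $H=|p|^\alpha/(\alpha m^\tau)-g(x,m)$, with $0<\tau<\alpha$ and $g$ as in \eqref{eq:growth}. Here $H\le0$ implies $|p|^\alpha\le Cm^\tau(1+m)^\beta$ and $|F|\le Cm^{1-\tau/\alpha}(1+m)^{\beta-\beta/\alpha}$. This gives Assumption~\ref{A2}, and the rest of the verification is unchanged.

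\subsection{Nonmonotone quasilinear equations}

\begin{proof}[Proof of Corollary~\ref{cor:LL}]
Let $K(x)$ be the graph of $A(x,\cdot)$, let $\cU=W_0^{1,\gamma}(\Omega)$, and let $\ell$ be a bounded extension of $f$. Parts (i) and (ii) of Assumption~\ref{A5} follow from Poincar\'e's inequality and the bounds on $A$. Suppose that $G$ is continuous on $K(x)$ and agrees with $a$ outside a compact set. For large $|p|$,
\[
G(p,A(x,p))\cdot p=\tfrac12\big(|p|^2+A(x,p)\cdot p\big)>0.
\]
By Brouwer's theorem, $G$ has a zero. So $K(x)$ is essential, and Theorem~\ref{thm:incl} applies.
\end{proof}

\subsection{Failure of weak closedness}

Let $\Omega=(0,1)^d$, let $\Gamma_D$ be the face $\{x_1=1\}$, and let $\psi=0$. Put $j=2$ on the face $\{x_1=0\}$ and $j=0$ on the lateral faces. Take $H=\frac12|p|^2-g(m)$, where $g$ satisfies \eqref{eq:growth}, $g(1)=2$, and $g(2)=\frac12$. Every measurable function $m=m(x_1)$ with values in $\{1,2\}$ gives a weak solution, with
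\[
u(x)=\int_{x_1}^1\frac{2}{m(t)}\dd t,\qquad J=-2e_1.
\]
Let the two values alternate in equal proportions on finer and finer scales. Then $m\wto\frac32$ and $Du\wto-\frac32e_1$. The flux of the limiting pair is $-\frac94e_1$, so it is not a solution. Thus even a weak limit of exact solutions can fail to solve the problem.

\section{Monotone graphs in the relaxed set}\label{sec:graphs}

In this section and the next, $d\ge2$ and Assumption~\ref{A5} holds. Here we fix $x$ and omit it from the notation. Define
\begin{equation}\label{eq:hull}
\Phi(z)=\min_{y\in K}E(z-y),\qquad S=\Big\{z\in Z:\ \inf_{w\in\cW(Y)}\int_Y\Phi(z+w)=0\Big\}.
\end{equation}
We call $S$ the \emph{relaxed set}.

\subsection{Existence of monotone graphs}

\begin{lemma}\label{lem:S}
The set $S$ contains $K$ and is closed, null-convex, and essential. Moreover, $Q\ge c_1E-h$ on $S$, where $c_1>0$ depends only on $c$ and $\gamma$.
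\end{lemma}

\begin{proof}
Clearly $K\subset S$. The bound $\Phi(z+\eta)\le C(\Phi(z)+E(\eta))$ shows that $S$ is closed, and hence essential. Null-convexity is the usual lamination construction; see Lemma~\ref{lem:lam}. By \eqref{eq:young},
\begin{equation}\label{eq:coer0}
c_1E\le Q+h+C_1\Phi\qquad\text{on }Z.
\end{equation}
For $w\in\cW(Y)$, we have $\int_YQ(z+w)=Q(z)$. So Jensen's inequality gives
\begin{equation}\label{eq:coer1}
c_1E(z)\le c_1\int_YE(z+w)\le Q(z)+h+C_1\int_Y\Phi(z+w),
\end{equation}
and the last claim follows.
\end{proof}

The second part of the next lemma is the source of all the monotonicity used in our proof.

\begin{lemma}\label{lem:cut}
Let $\Sigma$ be closed, coercive, and essential.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The set $\Sigma$ meets every plane $\{a=a_0\}$ and every plane $z_0+L_O$.
\item If $\Sigma$ is null-convex and $z_0\in\Sigma$, then $\Sigma^+=\Sigma\cap\{Q(\cdot-z_0)\ge0\}$ is closed, coercive, null-convex, and essential.
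\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G(z)=a(z)-a_0$ or $G(z)=\pi_O(z-z_0)$. In both cases, $G\cdot a\ge|a|(s-C)$, which is positive on $\Sigma$ outside a compact set $X$. Take $\chi\in C_c(Z;[0,1])$ with $\chi=1$ on $X$. The map $\chi G+(1-\chi)a$ has a zero in $\Sigma$. This zero lies in $X$, so it is a zero of $G$.

(ii) Null-convexity follows from \eqref{eq:affine}, so only essentiality needs proof. Suppose that $G:\Sigma^+\to\R^d\setminus\{0\}$ is continuous and agrees with $a$ outside a compact set. Consider the compact sets
\[
\Sigma^-=\Sigma\cap\{Q(\cdot-z_0)\le0\},\qquad \Sigma^0=\Sigma^+\cap\Sigma^-.
\]
By null-convexity, $\Sigma^0$ is star-shaped about $z_0$. Hence $G|_{\Sigma^0}$ is null-homotopic, and by \ref{T4} it extends to $\Sigma^-$ without zeros. Gluing this extension to $G$, we obtain a continuous map on $\Sigma$ that has no zero and agrees with $a$ outside a compact set. This is impossible.
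\end{proof}

From now on, a \emph{graph} is a maximal monotone subset of $Z$. The set $\cG$ of all graphs is a Polish space under locally uniform convergence of the maps $f_M$ in \ref{T1}. With our choice of norm,
\begin{equation}\label{eq:dist}
\dist([a,b],M)=|b-f_M(a)|.
\end{equation}
By maximality, $z\in M$ as soon as $Q(z-y)\ge0$ for all $y$ in a dense subset of $M$. In particular, graphs are null-convex, by \eqref{eq:affine}. Let
\[
\cM=\{M\in\cG:M\subset S\},
\]
which is closed in $\cG$.

\begin{proposition}\label{prop:ext}
Every finite monotone subset of $S$ is contained in some $M\in\cM$.
\end{proposition}

\begin{proof}
Let the set be $\{z_1,\dots,z_n\}$, and let $(a_k)_{k>n}$ be dense in $\R^d$. Put $S_0=S$ and $S_k=S_{k-1}\cap\{Q(\cdot-z_k)\ge0\}$. For $k\le n$, monotonicity gives $z_k\in S_{k-1}$. For $k>n$, we choose $z_k\in S_{k-1}$ with $a(z_k)=a_k$. Lemma~\ref{lem:cut} shows by induction that this is possible, and that each $S_k$ is closed, coercive, null-convex, and essential.

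The set $\{z_k:k\ge1\}$ is monotone. So $a(z_k)\mapsto b(z_k)$ is a well-defined $1$-Lipschitz map on a dense subset of $\R^d$. Its continuous extension defines a graph, which lies in $S$ because $S$ is closed.
\end{proof}

\subsection{Regular graphs}

Null segments in a graph can make the associated boundary value problem unstable. We show that a generic element of $\cM$ has none outside $K$.

\begin{lemma}\label{lem:fiber}
Let $M\in\cM$, let $z\in Z$, and let $O$ be orthogonal. Then $M\cap(z+L_O)$ is nonempty, compact, and convex. If $z\notin M$, it contains a limit of points $y\in M$ with $Q(y-z)<0$.
\end{lemma}

\begin{proof}
Compactness follows from coercivity, and convexity from null-convexity. Write $z=[a_0,b_0]$. For $0<t<1$, the contraction $a\mapsto a_0+tO(f_M(a)-b_0)$ has a fixed point $a_t$. The point $y_t=[a_t,f_M(a_t)]$ satisfies
\[
Q(y_t-z)=-(1-t^2)|f_M(a_t)-b_0|^2\le0,
\]
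with equality only if $y_t=z$. By coercivity, $(y_t)$ is bounded. Its limit points as $t\to1$ lie in $M\cap(z+L_O)$.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $z\notin K$, and let $\delta\ne0$ be null. There are an orthogonal matrix $O$ and a point $y^*\in S\cap(z+L_O)$ such that $B(y^*-z,\delta)\ne0$, and such that $y^*$ is a limit of points $y\in S$ with $Q(y-z)<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}(i), some $z_1\in K$ has $a(z_1)=a(z)$. Choose $M\in\cM$ containing $z_1$. Since $z_1\ne z$, we have $z\notin M$.

Write $\delta=[O_0b_0,b_0]$, with $O_0$ orthogonal and $b_0\ne0$. By Lemma~\ref{lem:fiber}, the set
\[
X=\{b\in\R^d:\ z+[O_0b,b]\in M\}
\]
is compact and convex, and it does not contain $0$. The vectors $e$ with $e\cdot b>0$ for all $b\in X$ thus form a nonempty open cone. We choose a unit vector $e$ in this cone with $e\cdot b_0\ne0$, and we set $O=O_0(I-2e\otimes e)$.

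Let $y^*=z+[Ob,b]\in M$ be the limit point given by Lemma~\ref{lem:fiber}. If $e\cdot b=0$, then $Ob=O_0b$, so $b\in X$, contrary to the choice of $e$. Hence
\[
B(y^*-z,\delta)=Ob\cdot O_0b_0-b\cdot b_0=-2(e\cdot b)(e\cdot b_0)\ne0.\qedhere
\]
\end{proof}

\begin{definition}
A graph $M\in\cM$ is \emph{regular} if $Q(y'-y)>0$ whenever $y\in M\setminus K$ and $y'\in M\setminus\{y\}$.
\end{definition}

\begin{proposition}\label{prop:reg}
Regular graphs are dense in $\cM$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (generic graphs).} This step is the usual argument for generic continuity of semicontinuous maps \cite{Fort}. For a closed ball $X\subset Z\times Z$ with rational center and radius, let $\cF_X$ be the set of $M\in\cM$ that contain points $y,y'$ with $(y,y')\in X$ and $Q(y-y')=0$. Each $\cF_X$ is closed, so its boundary in $\cM$ is nowhere dense. By Baire's theorem, the graphs that lie on none of these boundaries are dense. Let $M$ be such a graph. Note that if $M\in\cF_X$, then $\cF_X$ is a neighborhood of $M$.

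We claim that the midpoint of every nondegenerate null segment in $M$ lies in $K$. Applying this to subsegments and using that $K$ is closed, we then see that $M$ is regular. Suppose, for a contradiction, that $y_\pm=z\pm\delta\in M$, where $\delta\ne0$ is null and $z\notin K$. Note that $z\in M\subset S$. Take $O$ and $y^*$ from Lemma~\ref{lem:trans}. Since $Q(y^*-z)=0$, Proposition~\ref{prop:ext} gives $M'\in\cM$ containing both $z$ and $y^*$.

\textbf{Step 2 (averaging along $L_O$).} For $0<\ep<1$, set
\[
M_\ep=\{(1-\ep)\eta+\ep\eta':\ \eta\in M,\ \eta'\in M',\ \pi_O\eta=\pi_O\eta'\}.
\]
By null-convexity, $M_\ep\subset S$. In the coordinates $(a-Ob,a+Ob)$, the form $Q$ is again the scalar product of the two components. In these coordinates, $M$ and $M'$ are maximal monotone operators, with domain $\R^d$ by Lemma~\ref{lem:fiber}, and $M_\ep$ is their convex combination. Hence $M_\ep\in\cM$ by \ref{T1}. Each point of $M$ is a limit of points of $M_\ep$. By \eqref{eq:dist}, it follows that $M_\ep\to M$ as $\ep\to0$.

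\textbf{Step 3 (the contradiction).} By Step 1, there are $\ep_k\to0$ and points $y^k_\pm\in M_{\ep_k}$ such that $y_\pm^k\to y_\pm$ and $Q(y^k_+-y^k_-)=0$. Write
\[
y^k_\pm=(1-\ep_k)\eta^k_\pm+\ep_k\zeta^k_\pm,\qquad \eta_\pm^k\in M,\quad\zeta^k_\pm\in M',\quad \pi_O\eta^k_\pm=\pi_O\zeta^k_\pm=\pi_Oy_\pm^k.
\]
By \eqref{eq:affine},
\[
0=(1-\ep_k)\,Q(\eta^k_+-\eta^k_-)+\ep_k\,Q(\zeta^k_+-\zeta^k_-).
\]
Both terms are nonnegative, so both vanish. The points $\zeta^k_\pm$ are bounded, because $s(\zeta^k_\pm)\le|\pi_Oy^k_\pm|$. Along a subsequence, they converge to points of $M'$, which we write as $\zeta\pm\delta'$. These satisfy
\[
Q(\delta')=0,\qquad \zeta\in z+L_O,\qquad\delta'\in\delta+L_O.
\]
If $y\in M'\cap(z+L_O)$, then $y-\zeta\in L_O$, and therefore
\[
0\le Q(y-\zeta\mp\delta')=\mp2B(y-\zeta,\delta')=\mp2B(y-\zeta,\delta).
\]
Thus $B(y-\zeta,\delta)=0$. Taking $y=y^*$ and $y=z$ and subtracting, we get $B(y^*-z,\delta)=0$. This contradicts the choice of $y^*$.
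\end{proof}

\subsection{A gain estimate}

We will replace a state $z$ by oscillating states $y$, and we will need graphs that pass near $y$ but stay away from $z$. To measure how well this can be done, define
\[
\theta(z,y)=\max\Big\{0,\ -s(y-z),\ \sup_{y'\in S}\min\{-s(y'-z),\,s(y'-y)\}\Big\}.
\]
This function is $1$-Lipschitz in each variable, and $0\le\theta(z,y)\le|y-z|$.

\begin{lemma}\label{lem:theta}
For $z\in Z$, $y\in S$, and $\ep>0$, there is a regular graph $M$ with $\dist(y,M)<\ep$ and $\dist(z,M)>\theta(z,y)-\ep$.
\end{lemma}

\begin{proof}
If a graph $M$ contains $y'$, then $s(y'-\cdot)\ge0$ on $M$, so $\dist(z,M)\ge-s(y'-z)$. If $\theta(z,y)$ equals one of the first two terms in its definition, take any $M\in\cM$ through $y$. Otherwise, some $y'\in S$ has $s(y'-y)>0$ and $-s(y'-z)>\theta(z,y)-\ep$, and we take $M\in\cM$ through $y$ and $y'$. In both cases, $M$ satisfies the two inequalities. They are open conditions by \eqref{eq:dist}, so Proposition~\ref{prop:reg} completes the proof.
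\end{proof}

We define the \emph{gain} at $z$ by
\begin{equation}\label{eq:rho}
\rho(z)=\inf_{w\in\cW(Y)}\int_Y\big[\Phi(z+w)+\theta(z,z+w)\big].
\end{equation}
The choice $w=0$ shows that $0\le\rho\le\Phi$.

\begin{proposition}\label{prop:gain}
If $z_n\to z$ and $\rho(z_n)\to0$, then $z\in K$.
\end{proposition}

\begin{proof}
Choose $w_n\in\cW(Y)$ for which the integrals in \eqref{eq:rho} at $z_n$ tend to zero. Let $\sP_n$ be the law of $z_n+w_n$. By \eqref{eq:coer1}, the integrals $\int E\dd\sP_n$ are bounded. Since $E$ is superlinear, a subsequence converges narrowly to a probability measure $\sP$ with barycenter $z$ and $\int E\dd\sP<\infty$. By lower semicontinuity, $\supp\sP\subset K$, and $\theta(z,\cdot)=0$ on $\supp\sP$.

The function $Q+h+C_1\Phi$ is nonnegative by \eqref{eq:coer0}. Lower semicontinuity therefore also gives $\int Q\dd\sP\le\lim Q(z_n)=Q(z)$, that is,
\[
\int Q(y-z)\dd\sP(y)\le0.
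\]
On the other hand, $\theta(z,y)=0$ implies $Q(y-z)\ge0$. So $y-z$ is null for every $y\in\supp\sP$.

Suppose that $z\notin K$. Pick $y_0\in\supp\sP$, and let $y^*$ be given by Lemma~\ref{lem:trans} with $\delta=y_0-z\neq0$. The function $y\mapsto B(y^*-z,y-z)$ has $\sP$-mean zero and does not vanish at $y_0$. Hence it is negative at some $y_1\in\supp\sP$. Since $y^*-z$ and $y_1-z$ are null,
\[
Q(y^*-y_1)=-2B(y^*-z,y_1-z)>0.
\]
By the last assertion of Lemma~\ref{lem:trans}, some $y'\in S$ near $y^*$ satisfies $Q(y'-z)<0<Q(y'-y_1)$. Then $\theta(z,y_1)>0$, a contradiction.
\end{proof}

\section{The differential inclusion}\label{sec:incl}

\subsection{Measurability}\label{sec:meas}

We now let $x$ vary. By \ref{T3}, $\Phi$ is a Carath\'eodory function. By Lemma~\ref{lem:cut}(i), $K(x)$ contains a point with $a=0$, and at such a point $cE\le h(x)$. Thus
\begin{equation}\label{eq:Phibound}
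0\le\rho(x,z)\le\Phi(x,z)\le C\big(E(z)+h(x)\big).
\end{equation}
Fix a sequence $\omega_0=0,\omega_1,\omega_2,\dots$ that is dense in $\cW(Y)$ for the uniform norm. The infima in \eqref{eq:hull} and \eqref{eq:rho} may be restricted to this sequence. It follows that $S$ is a measurable multifunction. By \ref{T3}, $\theta$ is then a Carath\'eodory function, and $\rho$ is jointly measurable.

The set of pairs $(x,M)\in\Omega\times\cG$ such that $M\in\cM(x)$ and $M$ is regular at $x$ is product measurable. Indeed, $M\in\cM(x)$ means that $[a,f_M(a)]\in S(x)$ for all $a\in\mathbb Q^d$. Such a graph is regular if and only if, for every integer $n\ge1$,
\[
\min_{|a|,|a'|\le n,\ |a-a'|\ge1/n}\Big\{|a-a'|-|f_M(a)-f_M(a')|+\Big(\frac1n-\Phi\big(x,[a,f_M(a)]\big)\Big)_+\Big\}>0.
\]
The left-hand side is measurable in $x$ and continuous in $M$.

A \emph{regular field} is a measurable map $M:\Omega\to\cG$ such that $M(x)$ is a regular element of $\cM(x)$ almost everywhere. Regular fields exist by Propositions~\ref{prop:ext} and~\ref{prop:reg} and \ref{T3}. For such a field and $a\in\mathbb Q^d$, set
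\begin{equation}\label{eq:sections}
y^a(x)=[a,f_{M(x)}(a)].
\end{equation}
These points are dense in $M(x)$. Moreover, $y^a\in\cZ$, because $c_1E(y^a)\le|a|^2+h$.

\subsection{The monotone problems}

We say that $z\in\cZ$ is \emph{balanced} if $z=(Du,J)$ for some $u\in\cU$ such that \eqref{eq:VI} holds. Let $z=(Du,J)$ and $z'=(Du',J')$ be balanced. Testing each inequality with the other function, and with compactly supported variations, gives
\begin{equation}\label{eq:bal}
\int_\Omega Q(z-z')\le0,\qquad\Div(J-J')=0.
\end{equation}
Consequently,
\begin{equation}\label{eq:bal2}
\int_\Omega Q(z-z'-w)=\int_\Omega Q(z-z')\qquad\text{for all }w\in\cW(\Omega).
\end{equation}
For a regular field $M$, let $\Sol(M)$ be the set of balanced $z$ with $z(x)\in M(x)$ almost everywhere.

\begin{lemma}\label{lem:sol}
The set $\Sol(M)$ is nonempty, convex, and weakly compact. Its elements are bounded in $\cZ$, and the corresponding functions $u$ are bounded in $W^{1,\gamma}(\Omega)$, by a constant independent of $M$.
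\end{lemma}

\begin{proof}
Fix $v_0\in\cU$. If $z=(Du,J)\in\cZ$ takes values in $S$, then Lemma~\ref{lem:S} and Young's inequality give
\begin{equation}\label{eq:apriori}
\int_\Omega J\cdot D(u-v_0)-\ell(u-v_0)\ge\frac{c_1}2\cE(z)-\ell(u)-C.
\end{equation}
Together with Assumption~\ref{A5}(i), this proves the uniform bounds.

For $u\in W^{1,\gamma}(\Omega)$, consider the measurable fields $J$ with $(Du,J)\in M$ almost everywhere. Such fields exist, by Lemma~\ref{lem:fiber} with $O=-I$ and by \ref{T3}. They satisfy $|J|^{\gamma'}\le C(|Du|^\gamma+h)$ and form a closed convex subset of $L^{\gamma'}$. Let $\cT u$ be the set of the corresponding functionals $v\mapsto\int J\cdot Dv-\ell(v)$. Then $\cT$ is monotone, with nonempty, convex, weakly compact values.

To see that $\cT$ is maximal, let $(u,\xi)$ be monotonically related to it, and let $v\in W^{1,\gamma}(\Omega)$. Choose $J_t$ with $(Du+tDv,J_t)\in M$, and let $J$ be a weak limit point as $t\to0^+$. Passing to the limit in $Q((Du+tDv,J_t)-y^a)\ge0$ shows that $(Du,J)\in M$. Moreover, $\int J\cdot Dv-\ell(v)\ge\langle\xi,v\rangle$. So no $v$ separates $\xi$ from $\cT u$, and $\xi\in\cT u$. Now \eqref{eq:apriori} and \ref{T2} show that $\Sol(M)\ne\emptyset$.

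If $z,z'\in\Sol(M)$, then $Q(z-z')=0$ almost everywhere, by \eqref{eq:bal} and monotonicity. The segment joining them therefore takes values in $M$, and $\int Q$ is affine along it. Hence \eqref{eq:VI} holds along the segment, and $\Sol(M)$ is convex. It is strongly closed, by the bound on $u$ and the weak closedness of $\cU$. Thus it is weakly compact.
\end{proof}

\subsection{The perturbation step}

We first construct oscillations confined to the periodic array of separated cubes
\[
Y_t=t(Y+2\mathbb Z^d).
\]
We omit the argument $x$ in $\Phi$, $\theta$, and $\rho$.

\begin{lemma}\label{lem:osc}
Let $z\in\cZ$ take values in $S$, let $N=\{x:z(x)\notin K(x)\}$, and let $\ep>0$. There are $t\in(0,\ep)$, a field $w\in\cW(\Omega)$, a measurable set $T\subset N\cap Y_t$, and a field $y\in\cZ$ with the following properties. We have $y\in K$ on $T$ and $y=z$ outside $T$. Moreover,
\[
\cE(z+w-y)<\ep,\qquad \int_\Omega\theta(z,z+w)\ge2^{-d}\int_\Omega\rho(z)-\ep,\qquad\Big|\int_\Omega\phi\,w\Big|\le\ep\operatorname{Lip}(\phi)
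\]
for every Lipschitz function $\phi$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$. Let $\Omega_i$ be the set of $x$ for which $i$ is the least index with
\[
\int_Y\Phi(x,z(x)+\omega_i(\xi))\dd\xi<\kappa.
\]
These sets partition $\Omega$ up to a null set. On $\Omega_0$ we have $\rho(z)<\kappa$, and $\Omega_i\subset N$ for $i\ge1$. By \eqref{eq:Phibound}, $\rho(z)$ is integrable. So there are finitely many compact sets $X_i\subset\Omega_i$, $1\le i\le n$, whose union $X$ satisfies
\[
\int_{\Omega\setminus X}\rho(z)\le\kappa(1+|\Omega|).
\]

For small $t$, each cube $t(Y+2k)$ that meets $X$ lies in $\Omega$ and meets exactly one $X_i$. On that cube, put $w^t(x)=\omega_i(x/t-2k)$. Elsewhere, put $w^t=0$. Then $w^t\in\cW(\Omega)$, and $w^t$ is bounded uniformly in $t$. The measure of $\{w^t\ne0\}\setminus X$ tends to zero with $t$, because $X$ is compact. Let $T_t=X\cap Y_t$. On $T_t$, let $y^t$ be a measurable selection of $K$ with $E(z+w^t-y^t)=\Phi(z+w^t)$. Outside $T_t$, let $y^t=z$.

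By Lemma~\ref{lem:avg}, as $t\to0$,
\begin{align*}
\cE(z+w^t-y^t)&=\int_{T_t}\Phi(z+w^t)+o(1)=2^{-d}\sum_{i=1}^n\int_{X_i}\int_Y\Phi(z+\omega_i)+o(1)\le\kappa|\Omega|+o(1),\\
\int_\Omega\theta(z,z+w^t)&\ge2^{-d}\sum_{i=1}^n\int_{X_i}\int_Y\theta(z,z+\omega_i)-o(1)\ge2^{-d}\int_X\big(\rho(z)-\kappa\big)-o(1).
\end{align*}
Finally, $w^t$ has mean zero on each cube, so $|\int\phi w^t|\le Ct\|w^t\|_{L^\infty}\operatorname{Lip}(\phi)$. It remains to choose first $\kappa$ and then $t$ small.
\end{proof}

We now change the graph inside the cubes and solve the new monotone problem. The unchanged region between the cubes keeps the new solutions weakly close to the old ones.

\begin{proposition}\label{prop:pert}
Let $M$ be a regular field, let $z\in\Sol(M)$, and let $\ep>0$. Let $\cO\subset\cZ$ be a weakly open set containing $\Sol(M)$. There is a regular field $M'$ such that $\Sol(M')\subset\cO$ and
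\[
\int_\Omega|z'-z|\ge2^{-d}\int_\Omega\rho(z)-\ep\qquad\text{for all }z'\in\Sol(M').
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 (construction).} Let $N=\{z\notin K\}$. Apply Lemma~\ref{lem:osc} with tolerance $1/k$ to obtain $t_k$, $w_k$, $T_k$, and $y_k$. Since $y_k$ takes values in $S$, \eqref{eq:young} gives
\[
c'\cE(z+w_k)\le\int_\Omega Q(z+w_k)+C=\int_\Omega Q(z)+2\int_\Omega B(z,w_k)+C.
\]
Thus $(w_k)$ is bounded in $\cZ$. The last estimate in Lemma~\ref{lem:osc} then shows that $w_k\wto0$.

By Lemma~\ref{lem:theta}, Section~\ref{sec:meas}, and \ref{T3}, there is a regular field $M_k$ that equals $M$ outside $T_k$ and satisfies
\[
\dist(y_k,M_k)<\frac1k,\qquad\dist(z,M_k)>\theta(z,y_k)-\frac1k
\]
on $T_k$. These inequalities also hold outside $T_k$, where $y_k=z\in M$. Since $\theta$ is Lipschitz,
\begin{equation}\label{eq:gaink}
\liminf_{k\to\infty}\int_\Omega\dist(z,M_k)\ge2^{-d}\int_\Omega\rho(z).
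\end{equation}
Set $\tilde y_k=[a(y_k),f_{M_k}(a(y_k))]$. This field takes values in $M_k$ and equals $z$ outside $T_k$. By \eqref{eq:dist}, we have $z+w_k-\tilde y_k\to0$ in $\cZ$.

In view of \eqref{eq:gaink}, it suffices to show that $\Sol(M_k)\subset\cO$ for all large $k$. By the uniform bounds in Lemma~\ref{lem:sol}, this reduces to the following claim. Suppose that, along a subsequence, $z_k=(Du_k,J_k)\in\Sol(M_k)$, $u_k\wto u_\infty$, and $J_k\wto J_\infty$. Then $z_\infty=(Du_\infty,J_\infty)$ belongs to $\Sol(M)$. We prove the claim in the remaining steps, writing $z=(Du,J)$.

\textbf{Step 2 (the monotonicity estimate).} By \eqref{eq:bal} and \eqref{eq:bal2},
\[
\int_\Omega Q(z_k-z-w_k)=\int_\Omega Q(z_k-z)\le0.
\]
The first integrand differs from $Q(z_k-\tilde y_k)$ by a term that tends to zero in $L^1$. Also, $Q(z_k-\tilde y_k)\geq0$, since both fields take values in $M_k$. Hence
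\begin{equation}\label{eq:Qzero}
Q(z_k-\tilde y_k)\to0\ \text{ and }\ Q(z_k-z-w_k)\to0\ \text{ in }L^1(\Omega),\qquad\int_\Omega Q(z_k-z)\to0.
\end{equation}
Applying \ref{T6} to $z_k-z-w_k$, we find that
\begin{equation}\label{eq:Qlim}
Q(z_\infty-z)=0\qquad\text{almost everywhere}.
\end{equation}

\textbf{Step 3 (the limit outside $N$).} On $\Omega\setminus N$, we have $M_k=M$ and $\tilde y_k=z$. With $y^a$ as in \eqref{eq:sections}, on this set,
\[
0\le Q(z_k-y^a)=Q(z_k-z)+2B(z_k-z,z-y^a)+Q(z-y^a).
\]
By \eqref{eq:Qzero} and \eqref{eq:Qlim}, the right-hand side converges weakly in $L^1(\Omega\setminus N)$ to $Q(z_\infty-y^a)$. So $z_\infty\in M$ almost everywhere on $\Omega\setminus N$, by maximality.

\textbf{Step 4 (the limit on $N$).} Passing to a subsequence, we may assume that $Q(z_k-\tilde y_k)\to0$ almost everywhere. Fix a point $x\in N$ outside the exceptional null sets, and consider the indices $k$ with $x\notin T_k$. If there are infinitely many, then along them $z_k(x)\in M(x)$ and $Q(z_k(x)-z(x))\to0$. By coercivity, these points are bounded. Since $M(x)$ is regular and $z(x)\notin K(x)$, their only possible limit point is $z(x)$. Hence $\mathbf 1_{N\setminus T_k}(z_k-z)\to0$ almost everywhere. By Vitali's theorem,
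\begin{equation}\label{eq:frame}
\mathbf 1_{N\setminus T_k}(z_k-z)\to0\qquad\text{in }L^1(\Omega).
\end{equation}

Let $\chi$ be the $2$-periodic function on $\R$ that equals $0$ on $(0,1)$ and $2$ on $(1,2)$. Put $\chi_k^l(x)=\chi(x_l/t_k)$ for $1\le l\le d$. Each $\chi^l_k$ vanishes on $T_k$, and $\chi_k^l\to1$ weakly-$*$ in $L^\infty$. The field $\chi_k^le_i$ is divergence-free if $l\ne i$, and it is a gradient if $l=i$. Fix $i$, and use $d\ge2$ to choose $l\ne i$. By \ref{T6} and \eqref{eq:bal},
\[
\chi^l_k\,e_i\cdot D(u_k-u)\to e_i\cdot D(u_\infty-u),\qquad\chi_k^i\,e_i\cdot(J_k-J)\to e_i\cdot(J_\infty-J)
\]
in distributions. These sequences are bounded in $L^\gamma$ and $L^{\gamma'}$, respectively, so they also converge weakly in those spaces. By \eqref{eq:frame}, both tend to zero in $L^1(N)$. Therefore, $z_\infty=z\in M$ almost everywhere on $N$.

\textbf{Step 5 (the variational inequality).} By \eqref{eq:Qzero} and \eqref{eq:Qlim},
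\[
\int_\Omega Q(z_k)=\int_\Omega\big[Q(z_k-z)+2B(z_k,z)-Q(z)\big]\longrightarrow\int_\Omega\big[2B(z_\infty,z)-Q(z)\big]=\int_\Omega Q(z_\infty).
\]
This is the only nonlinear term in \eqref{eq:VI}, and $u_\infty\in\cU$. So $z_\infty$ is balanced, and the claim is proved.
\end{proof}

\subsection{On the existence of a solution}

Theorem~\ref{thm:incl} is the case $\cO_0=\cZ$ of the following statement.

\begin{theorem}\label{thm:near}
Let $M_0$ be a regular field, and let $\cO_0$ be a weakly open set containing $\Sol(M_0)$. Then Problem~\ref{P2} has a solution $(u,J)$ such that $(Du,J)$ lies in the norm closure of $\cO_0$.
\end{theorem}

\begin{proof}
\textbf{Step 1 (iteration).} Suppose that $M_n$ is a regular field, $\cO_n$ is weakly open, and $\Sol(M_n)\subset\cO_n$. Let $z_n$ minimize $\cE$ on $\Sol(M_n)$. Since this set is convex, $\langle\cE'(z_n),z-z_n\rangle\ge0$ for all $z\in\Sol(M_n)$. Thus
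\[
\cO_{n+1}=\cO_n\cap\{z\in\cZ:\ \langle\cE'(z_n),z-z_n\rangle>-2^{-n}\}
\]
is a weakly open set containing $\Sol(M_n)$. Apply Proposition~\ref{prop:pert} to $M_n$ and $z_n$, with $\ep=2^{-n}$. It gives a regular field $M_{n+1}$ with $\Sol(M_{n+1})\subset\cO_{n+1}$, and the next minimizer satisfies
\begin{equation}\label{eq:step}
\int_\Omega|z_{n+1}-z_n|\ge2^{-d}\int_\Omega\rho(z_n)-2^{-n}.
\end{equation}

\textbf{Step 2 (strong convergence).} The sequence $(z_n)$ is bounded. For $k>n$, we have $z_k\in\cO_{n+1}$, so convexity gives $\cE(z_k)\ge\cE(z_n)-2^{-n}$. Hence $\cE(z_n)$ converges to some number $\bar\cE$.

Let $z$ and $z'$ be weak limit points of $(z_n)$, and let $z''$ be their midpoint. For every $n$, we have $\langle\cE'(z_n),z''-z_n\rangle\ge-2^{-n}$, so $\cE(z'')\ge\bar\cE$. By lower semicontinuity, $\cE(z)\le\bar\cE$ and $\cE(z')\le\bar\cE$. Strict convexity forces $z=z'$ and $\cE(z)=\bar\cE$. Thus $z_n\wto z$ and $\cE(z_n)\to\cE(z)$. Each of the two terms of $\cE$ is weakly lower semicontinuous, so each converges. By uniform convexity of $L^\gamma$ and $L^{\gamma'}$, we conclude that $z_n\to z$ in $\cZ$.

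\textbf{Step 3 (the inclusion).} The functions $u_n$ are bounded in $W^{1,\gamma}(\Omega)$, so we can pass to the limit in \eqref{eq:VI}. Hence $z$ is balanced. By \eqref{eq:step}, $\int\rho(z_n)\to0$. Along a subsequence, $z_n(x)\to z(x)$ and $\rho(x,z_n(x))\to0$ for almost every $x$. Proposition~\ref{prop:gain} gives $z(x)\in K(x)$.
\end{proof}

\section{The Correspondence Result}\label{sec:corr}

We return to Problem~\ref{P1}, in any dimension. Let $\cU$ and $\ell$ be given by \eqref{eq:Ul}, and set
\[
K(x)=\{(p,F(x,p,m)):\ (p,m)\in\cA(x)\}.
\]

\begin{proposition}\label{prop:corr}
Under Assumptions~\ref{A1}--\ref{A4}, these data satisfy Assumption~\ref{A5}. A pair $(u,J)$ solves Problem~\ref{P2} if and only if $J$ is the flux of a weak solution $(m,u)$ of Problem~\ref{P1}.
\end{proposition}

\begin{proof}
\textbf{Step 1 (the boundary data).} Only the last condition in Assumption~\ref{A5}(i) needs proof. Let $u\in\cU$ have mean $\bar u$. By the Poincar\'e and trace inequalities,
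\[
\|u-\bar u\|_{L^\gamma(\Omega)}+\|u-\bar u\|_{L^\gamma(\partial\Omega)}\le C\|Du\|_{L^\gamma}.
\]
Averaging $u\le\psi$ over $\Gamma_D$ gives $\bar u_+\le C(1+\|Du\|_{L^\gamma})$. Since $-\bar u=|\bar u|-2\bar u_+$,
\[
-\ell(u)\ge-\ell(1)\bar u-C\|Du\|_{L^\gamma}\ge\ell(1)|\bar u|-C(1+\|Du\|_{L^\gamma}).
\]
The condition follows, because $\ell(1)>0$ and $\gamma>1$.

\textbf{Step 2 (closedness and measurability).} By the definition of $H(x,p,0)$, the set $\cA(x)$ is closed. The map $(p,m)\mapsto(p,F(x,p,m))$ is continuous on $\cA(x)$ by Assumption~\ref{A2}, and it is proper by Assumption~\ref{A4}. So $K(x)$ is closed. It is nonempty by Step 3 below. The lower limit defining $H(x,p,0)$ can be computed over rational $(q,m)$, so $\cA$ is a measurable multifunction. A dense sequence of measurable selections of $\cA$ yields one for $K$. Together with Assumption~\ref{A4}, this proves Assumption~\ref{A5}(ii).

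\textbf{Step 3 (essentiality).} Fix $x$ and omit it. Let $G:K\to\R^d$ be continuous and agree with $a$ outside a compact set. By Tietze's theorem, $2(a-G)$ extends to a bounded continuous map $W:Z\to\R^d$. We must find $(p,J)\in K$ with $p+J=W(p,J)$.

For $0<\ep<1$ and $(p,\mu)\in\R^d\times[0,\infty)$, define
\[
J_\ep(p,\mu)=\mu D_pH(p,\mu+\ep),\qquad V_\ep(p,\mu)=\big(p+J_\ep-W(p,J_\ep),\ -H(p,\mu+\ep)\big).
\]
Then
\[
V_\ep(p,\mu)\cdot(p,\mu)=|p|^2-W(p,J_\ep)\cdot p+\frac{\mu}{\mu+\ep}\Lambda(p,\mu+\ep).
\]
By Assumption~\ref{A3}, this is positive for $|(p,\mu)|\ge R$, where $R$ does not depend on $\ep$. Apply \ref{T5} on the half-ball $\{|(p,\mu)|\le R,\ \mu\ge0\}$, and call the resulting point $(p_\ep,\mu_\ep)$. Testing with the origin shows that $|(p_\ep,\mu_\ep)|<R$. Hence, at this point,
\[
p_\ep+J_\ep=W(p_\ep,J_\ep),\qquad H(p_\ep,\mu_\ep+\ep)\le0,\qquad\mu_\ep H(p_\ep,\mu_\ep+\ep)=0.
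\]
Let $(p_\ep,\mu_\ep)\to(p,m)$ along a sequence $\ep\to0$. If $m>0$, then $H(p,m)=0$ and $J_\ep\to F(p,m)$. If $m=0$, then $H(p,0)\le0$, and Assumption~\ref{A2} gives $|J_\ep|\le|F(p_\ep,\mu_\ep+\ep)|\to0$. In both cases, $(p,F(p,m))$ is the required point.

\textbf{Step 4 (recovering the density).} A weak solution solves Problem~\ref{P2} by definition. Conversely, let $(u,J)$ solve Problem~\ref{P2}. By \ref{T3}, there is a measurable function $m$ such that $(Du,m)\in\cA$ and $J=F(\cdot,Du,m)$ almost everywhere. Assumption~\ref{A4} gives $cm^r\le J\cdot Du+h$, so $m\in L^r(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\ge2$, combine Proposition~\ref{prop:corr} with Theorem~\ref{thm:incl}.

For $d=1$, the domain is an interval with endpoints $x_N\in\Gamma_N$ and $x_D\in\Gamma_D$. Let $J$ be the constant $j\nu(x_N)$. By Lemma~\ref{lem:cut}(i) with $O=I$, whose proof is valid in every dimension, and by \ref{T3}, there is a measurable $p$ with $(p(x),J)\in K(x)$. Since $c|p|^\gamma\le|p||J|+h$, we have $p\in L^\gamma$. Define $u$ by $u'=p$ and $u(x_D)=\psi(x_D)$. For $v\in\cU$,
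\[
\int_\Omega J(v-u)'=j\,(v-u)(x_N)-j\,(v-u)(x_D)\ge\ell(v-u).
\]
So $(u,J)$ solves Problem~\ref{P2}, and Proposition~\ref{prop:corr} applies.
\end{proof}

\section{Monotonicity and uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Write $\bar z=(Du,J)$. Inequality \eqref{eq:mono} says that $Q(y-\bar z(x))\ge0$ for all $y\in K(x)$.

(i) The set $N'\subset N$ where this fails is measurable, by \ref{T3}. Suppose that it has positive measure. For $x\in N'$, some $y\in K(x)$ has $\theta(x,\bar z(x),y)>0$. By Lemma~\ref{lem:theta} and \ref{T3}, there is a regular field $M_0$ such that $\bar z(x)\notin M_0(x)$ on $N'$.

The restrictions to $N'$ of the elements of $\Sol(M_0)$ form a weakly compact convex set that does not contain $\bar z|_{N'}$. So there are a bounded linear functional $\lambda$ and a number $\kappa$ such that
\[
\lambda(\bar z|_{N'})<\kappa<\lambda(z|_{N'})\qquad\text{for all }z\in\Sol(M_0).
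\]
Apply Theorem~\ref{thm:near} with $\cO_0=\{z:\lambda(z|_{N'})>\kappa\}$, followed by Proposition~\ref{prop:corr}. We obtain a weak solution whose gradient--flux pair does not agree with $\bar z$ on $N'$. This contradicts the hypothesis.

(ii) The first two assertions follow from the Lasry--Lions argument \cite{LL}. Let $J'$ be the flux of $(\eta,v)$. By \eqref{eq:mono}, the function $(J'-J)\cdot D(v-u)$ is nonnegative. By \eqref{eq:bal}, which holds in every dimension, its integral is nonpositive. So it vanishes, and therefore $\eta=m$ and $Dv=Du$ on $\{m>0\}$.

It follows that $J'=J$ and $J\cdot D(v-u)=0$ almost everywhere. Testing \eqref{eq:VI} with $\max\{u,v\}\in\cU$ gives
\[
0=\int_\Omega J\cdot D(v-u)_+\ge\int_{\Gamma_N}j\,(v-u)_+.
\]
Hence $v\le u$ on $\{j>0\}$. Exchanging the two solutions gives equality.
\end{proof}

\begin{remark}
In the setting of \cite{AAG}, every weak solution satisfies the hypothesis of (ii). Indeed, let $H=H_0-g$, with $H_0$ strictly convex and $g$ strictly increasing. For admissible states $(p,m)$ and $(q,\mu)$,
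\[
\big(F(x,q,\mu)-F(x,p,m)\big)\cdot(q-p)\ge(\mu-m)\big(H_0(x,q)-H_0(x,p)\big)\ge(\mu-m)\big(g(\mu)-g(m)\big).
\]
The first inequality is strict if $q\ne p$ and $m+\mu>0$. We thus recover the uniqueness of $m$, and of $Du$ on $\{m>0\}$. In addition, the uniqueness of $\int_{\Gamma_N}ju$ proved in \cite{AAG} improves to uniqueness of $u$ almost everywhere on $\{j>0\}$.
\end{remark}

\appendix
\section{Two facts on oscillating fields}

Both facts are standard, and we include the proofs for completeness.

\begin{lemma}\label{lem:lam}
For $d\ge2$, the set $S$ in \eqref{eq:hull} is null-convex.
\end{lemma}

\begin{proof}
Let $z=\lambda z_1+(1-\lambda)z_2$, where $0<\lambda<1$, $z_1,z_2\in S$, and $z_1-z_2=(P,V)$ with $P\cdot V=0$. Since $d\ge2$, there is a unit vector $e$ with $P=(P\cdot e)e$ and $V\cdot e=0$. Fix $\ep>0$. Choose a smooth $1$-periodic function $\vartheta$ with $-\lambda\le\vartheta'\le1-\lambda$, such that $\vartheta'\in\{-\lambda,1-\lambda\}$ on an open subset of $(0,1)$ of measure greater than $1-\ep$. Choose $\chi\in C_c^\infty(Y;[0,1])$ equal to $1$ on an open set of measure greater than $1-\ep$. Put
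\[
\zeta(\xi)=\frac1k\chi(\xi)\,\vartheta(k\,e\cdot\xi),\qquad w=\big((P\cdot e)D\zeta,\ (e\cdot D\zeta)V-(V\cdot D\zeta)e\big).
\]
Then $w\in\cW(Y)$. For large $k$, we have $|D\zeta|\le2$, so $w$ is bounded independently of $\ep$. Also, $z+w\in\{z_1,z_2\}$ on an open set of measure greater than $1-3\ep$.

Choose finitely many disjoint cubes in this open set, with total measure greater than $1-4\ep$. On each of them, $z+w$ equals a constant $z_i$. There we add to $w$ a rescaled copy of a field $w_i\in\cW(Y)$ with $\int_Y\Phi(z_i+w_i)<\ep$. The resulting test field $\tilde w$ satisfies $\int_Y\Phi(z+\tilde w)\le C\ep$, with $C$ independent of $\ep$. Hence $z\in S$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $X\subset\R^d$ be compact. Let $R$ be a Carath\'eodory function on $X\times\overline Y$ with $\sup_\xi|R(\cdot,\xi)|\in L^1(X)$. Extend $R(x,\cdot)$ to $Y+2\mathbb Z^d$ by periodicity. Then
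\[
\lim_{t\to0}\int_{X\cap Y_t}R(x,x/t)\dd x=2^{-d}\int_X\int_YR(x,\xi)\dd\xi\dd x.
\]
\end{lemma}

\begin{proof}
For $R(x,\xi)=R_1(x)R_2(\xi)$, this is the weak-$*$ convergence of a rescaled bounded periodic function to its mean. Finite sums of such products are dense in $L^1(X;C(\overline Y))$, and the norm of that space controls both integrals uniformly in $t$.
\end{proof}

\end{document}
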